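\documentclass[oneside,reqno]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\car}{\curvearrowright}
\newcommand{\emphd}[1]{\textbf{#1}}
\DeclareMathOperator{\cut}{cut}

\title[A short proof of hyperfiniteness for commutative monoids]{A short proof of hyperfiniteness for bounded-to-one actions of commutative monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  A theorem of Shinko--Weilacher--Yu says that countably many commuting bounded-to-one Borel functions generate a hyperfinite equivalence relation.
  We prove it in about two pages, assuming only that Borel graphs of bounded degree have finite Borel colorings.
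  The proof consists of a greedy choice of markers and one counting inequality, and it uses neither asymptotic dimension nor any theorem on increasing unions.
  It includes the Gao--Jackson theorem on countable abelian groups as a special case.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A Borel equivalence relation on a standard Borel space is \emphd{hyperfinite}
if it is the union of an increasing sequence of Borel equivalence relations with finite classes.
Deciding which actions have hyperfinite orbit equivalence relations
is a long-standing project in descriptive set theory.
For countable groups it is organized around the question of Weiss \cite{Wei84}
of whether amenability suffices.
The abelian case is already a substantial theorem.

\begin{thm}[Gao--Jackson \cite{GJ15}]\label{thm:gj}
  Borel actions of countable abelian groups on standard Borel spaces have hyperfinite orbit equivalence relations.
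\end{thm}

One can also allow maps which are not invertible.
For a monoid action $M \car X$,
write $E_M^X$ for the equivalence relation generated by the pairs $(x, mx)$.
Dougherty, Jackson, and Kechris \cite{DJK94} showed that for Borel actions of $\N$
this relation is \emphd{hypersmooth},
that is, an increasing union of smooth Borel equivalence relations.
For $\N^2$ a counterexample has recently been announced \cite{BIKLV26}.
Call an action \emphd{bounded-to-one} if for each $m \in M$
there is a finite bound, which may depend on $m$, on the sizes of the fibers of $x \mapsto mx$.
The subject of this paper is the following extension of Theorem~\ref{thm:gj}.

\begin{thm}[Shinko--Weilacher--Yu {\cite[Theorem 1.5]{SWY26}}]\label{thm:main}
  If $M \car X$ is a bounded-to-one Borel action of a countable commutative monoid
  on a standard Borel space, then $E_M^X$ is hyperfinite.
\end{thm}

We give a short direct proof.
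The one result we quote is the coloring theorem of Kechris, Solecki, and Todorcevic
(Theorem~\ref{thm:kst}).
In particular, Theorem~\ref{thm:gj} is reproved rather than used.

The earlier proofs have two stages.
The first bounds the dimension of the Schreier graph of each finitely generated submonoid.
In \cite{SWY26} this is done with local algorithms and a quantitative study of local stabilizers,
and the bound is logarithmic in the scale.
Wang \cite{Wan26} and Wang, Yu, and Zhu \cite{WYZ26} showed that the asymptotic dimension is in fact finite,
treating locally free points and points which satisfy a short relation separately;
the bound in \cite{WYZ26} is sharp.
Most recently, Gao, Hu, and Zou \cite[Theorem 1.3]{GHZ26b}
obtained finite Borel asymptotic dimension from marker sets defined on the whole space,
extending their work on the free part \cite{GHZ26a}.
The second stage passes from dimension bounds to hyperfiniteness of an increasing union.
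It rests on the theorem of Conley, Jackson, Marks, Seward, and Tucker-Drob \cite[Theorem 7.3]{CJMST23},
or on its quantitative version due to Greb\'ik, Marks, Rozho\v{n}, and Shinko \cite[Theorem C]{GMRS26}.

Here we go straight from markers to hyperfiniteness.
Say that a map $\varphi$ \emphd{cuts} a pair $(x,y)$ if $\varphi(x) \ne \varphi(y)$.
It is enough to find finite-to-one Borel maps $h_1, h_2, \ldots$, moving points within their orbits,
such that each pair $(x, mx)$ is cut by only finitely many of them.
Proposition~\ref{prop:trade} shows that $6^d$ maps built from the first $d$ generators
can be traded for as many such maps as we like,
without increasing the number of maps which cut any given edge in those $d$ directions.
We trade $6^d$ maps for $6^{d+1}+1$, set one aside as $h_d$, and repeat.
Whenever $h_d$ cuts an edge, the number of remaining maps which cut that edge goes down,
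and this can happen only finitely often.

Both ingredients have antecedents.
The marker lemma (Lemma~\ref{lem:markers}) is a form of the one in \cite[Theorem 1.3]{GHZ26b},
which is the closest earlier work, and we claim no novelty for it.
Choosing points greedily, one color class at a time, goes back to \cite{KST99},
and greedy markers are also used in \cite{Wan26}.
The idea behind Proposition~\ref{prop:trade},
that different partitions should have their boundaries at different distances from the markers,
comes from the orthogonal marker method of \cite{GJ15}
and its development in \cite{CJMST23, GMRS26}.
Our contribution is to reduce that method to a single inequality,
which can be checked directly on translates of one marker set.
This replaces both the dimension bound and the union theorem.

Section~\ref{sec:monoid} fixes notation and records the coloring we need.
Section~\ref{sec:markers} constructs the markers,
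and Section~\ref{sec:cuts} proves the inequality.
Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}.

\section{Monoid generalities}\label{sec:monoid}

Fix an action $M \car X$ as in Theorem~\ref{thm:main}, and put $E = E_M^X$.
List the elements of $M$ as $m_1, m_2, \ldots$, with repetitions allowed,
and let the $i$th standard generator $e_i$ of $\N^{\oplus\omega}$ act as $m_i$.
This is a bounded-to-one Borel action with the same orbit equivalence relation,
so we assume from now on that $M = \N^{\oplus\omega}$.

We write $M$ additively, so that $g(hx) = (g+h)x = h(gx)$.
For $d \ge 1$ we identify $\N^d$ with the submonoid generated by $e_1, \ldots, e_d$,
and we write $\1 = e_1 + \cdots + e_d$ when $d$ is understood.
Intervals are intervals of integers, and $Sx = \{gx \mid g \in S\}$ for $S \subseteq M$.

\begin{thm}[Kechris--Solecki--Todorcevic {\cite[4.6]{KST99}}]\label{thm:kst}
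  A Borel graph on a standard Borel space with all degrees at most $\Delta \in \N$
  has a Borel proper coloring with $\Delta + 1$ colors.
\end{thm}

\begin{lem}\label{lem:color}
  For all $d, r \ge 1$ there is a finite Borel partition $X = X_1 \sqcup \cdots \sqcup X_K$
  such that $|X_i \cap [0,r]^d x| \le 1$ for all $i$ and all $x \in X$.
\end{lem}

\begin{proof}
  Join distinct $y, z \in X$ if $hy = gz$ for some $g, h \in [0,r]^d$.
  This graph is Borel, and it has bounded degree because the action is bounded-to-one.
  Any two distinct points $gx, hx$ of $[0,r]^d x$ are joined, since $h(gx) = g(hx)$.
  Take the color classes given by Theorem~\ref{thm:kst}.
\end{proof}

\section{Marker sets}\label{sec:markers}

The next lemma provides a set of markers which meets every box of side $2r$,
and which meets every box of side $r$ at most once, up to merging under a fixed element of $M$.
No freeness is assumed.

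\begin{lem}[cf.\ Gao--Hu--Zou {\cite[Theorem 1.3]{GHZ26b}}]\label{lem:markers}
  For all $d, r \ge 1$ there are a Borel set $Y \subseteq X$ and $m \in \N^d$ such that for every $x \in X$:
  \begin{enumerate}
    \item $[0,2r]^d x$ meets $Y$;
    \item $my = mz$ for all $y, z \in Y \cap [0,r]^d x$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Take $X_1, \ldots, X_K$ from Lemma~\ref{lem:color}, and let $\tau$ be the map $x \mapsto (r\1)x$.
  Define Borel sets $Y_0, \ldots, Y_K$ by letting $Y_0 = \emptyset$ and letting $Y_i$ consist of
  \begin{itemize}
    \item the \emphd{old} points: those $y$ with $\tau y \in Y_{i-1}$;
    \item the \emphd{new} points: those $y$ with $\tau^i y \in X_i$ and $Y_{i-1} \cap [0,2r]^d y = \emptyset$.
  \end{itemize}
  We show by induction on $i$ that for every $x \in X$:
  \begin{enumerate}
    \item[(a)] if $\tau^{i+1} x \in X_1 \cup \cdots \cup X_i$, then $[0,2r]^d x$ meets $Y_i$;
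    \item[(b)] $\tau^i y = \tau^i z$ for all $y, z \in Y_i \cap [0,r]^d x$.
  \end{enumerate}
  The lemma then holds with $Y = Y_K$ and $m = Kr\1$.
  Both statements are vacuous for $i = 0$, so let $i \ge 1$.

  (a) If $g \tau x \in Y_{i-1}$ for some $g \in [0,2r]^d$, then $gx$ is old and we are done.
  Otherwise, the induction hypothesis at $\tau x$ shows that
  $\tau^{i+1} x \notin X_1 \cup \cdots \cup X_{i-1}$.
  So $\tau^i(\tau x) \in X_i$, and the point $\tau x \in [0,2r]^d x$ is new.

  (b) Write $y = gx$ and $z = hx$ with $g, h \in [0,r]^d$.
  If both are old, apply the induction hypothesis to $\tau y, \tau z \in Y_{i-1} \cap [0,r]^d \tau x$.
  If both are new, then $\tau^i y$ and $\tau^i z$ lie in $X_i \cap [0,r]^d \tau^i x$, so they are equal.
  Finally, it is impossible for $y$ to be old and $z$ new, or vice versa,
  because $\tau y = (r\1 + g - h)z$ would then lie in $Y_{i-1} \cap [0,2r]^d z$.
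\end{proof}

\section{Counting cuts}\label{sec:cuts}

\begin{defn}
  A map $\varphi : X \to X$ is \emphd{$d$-forward} if it is Borel
  and there is $R \in \N$ such that $\varphi(x) \in [0,R]^d x$ for all $x \in X$.
  For a finite indexed family $\Phi = (\varphi_i)_{i \in I}$ of maps on $X$, with repetitions allowed, put
  \[
    \cut_\Phi(x,y) = |\{i \in I \mid \varphi_i(x) \ne \varphi_i(y)\}|.
  \]
\end{defn}

A $d$-forward map is also $(d+1)$-forward.
Each of its fibers lies in one $E$-class and is finite,
being covered by finitely many fibers of elements of $M$.

\begin{prop}\label{prop:trade}
  Let $d, n \ge 1$, and let $\Phi$ be a family of $6^d$ maps which are $d$-forward.
  There is a family $\Psi$ of $n$ maps which are $d$-forward such that
  \[
    \cut_\Psi(x, ex) \le \cut_\Phi(x, ex)
    \qquad \text{for all $x \in X$ and $e \in \{e_1, \ldots, e_d\}$.}
  \]
\end{prop}

\begin{proof}
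  Choose $\ell \ge 1$ such that $\varphi(x) \in [0,\ell-1]^d x$ for all $\varphi$ in $\Phi$ and all $x \in X$.
  Put $q = (n+1)\ell$ and $r = 3q$, and take $Y$ and $m$ from Lemma~\ref{lem:markers}.
  Define Borel sets $V_0 \supseteq V_1 \supseteq \cdots \supseteq V_{n+1}$ by
  \[
    V_j = \{u \in X \mid [j\ell,\, r - j\ell]^d u \text{ meets } Y\}.
  \]
  For $u \in V_0$ let $f(u) = my$, where $y$ is any point of $Y \cap [0,r]^d u$.
  By Lemma~\ref{lem:markers}(2) the choice of $y$ does not matter, and so $f$ is a well-defined Borel map.

  Call two points \emphd{close} if they lie in a common set $[0,\ell]^d z$.
  For $1 \le j \le n+1$ we have:
  \begin{equation}\tag{$*$}\label{eq:close}
    \text{if $u \in V_j$ and $v$ is close to $u$, then $v \in V_{j-1}$ and $f(v) = f(u)$.}
  \end{equation}
  Indeed, write $u = gz$ and $v = hz$ with $g, h \in [0,\ell]^d$,
  and pick $w \in [j\ell, r - j\ell]^d$ with $wu \in Y$.
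  Then $w + g - h \in [(j-1)\ell,\, r - (j-1)\ell]^d$ and $(w + g - h)v = wu$.
  So $v \in V_{j-1}$, and the same marker $wu$ computes both $f(u)$ and $f(v)$.

  \medskip\noindent\emph{The new maps.}
  Let $A = \{0, q, \ldots, 5q\}^d$, ordered lexicographically.
  Since $|A| = 6^d$, we may index $\Phi$ as $(\varphi_a)_{a \in A}$.
  For $x \in X$ and $a \in A$ put $x_a = a\varphi_a(x)$.
  For $1 \le j \le n$ define
  \[
    \psi_j(x) = f(x_a), \qquad \text{where $a \in A$ is least such that $x_a \in V_j$.}
  \]
  To see that there is such an $a$, apply Lemma~\ref{lem:markers}(1) at $(q\1)x$:
  the set $[q,7q]^d x$ meets $Y$.
  The boxes $a + [q,2q]^d$ for $a \in A$ cover $[q,7q]^d$, so $ax \in V_{n+1}$ for some $a \in A$.
  As $x_a \in [0,\ell]^d ax$ is close to $ax$, \eqref{eq:close} gives $x_a \in V_n \subseteq V_j$.
  Each $\psi_j$ is Borel and satisfies $\psi_j(x) \in (m + [0,\, r + 5q + \ell]^d)x$, so it is $d$-forward.
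  Let $\Psi = (\psi_j)_{1 \le j \le n}$.

  \medskip\noindent\emph{The count.}
  Let $y = ex$ with $e \in \{e_1, \ldots, e_d\}$.
  For each $a \in A$ the points $x_a$ and $y_a$ lie in $[0,\ell]^d ax$, so they are close.
  For $1 \le j \le n$, say that $a$ is \emphd{split at $j$} if exactly one of $x_a, y_a$ lies in $V_j$.
  \begin{enumerate}
    \item If $\psi_j(x) \ne \psi_j(y)$, then some $a$ is split at $j$.
      Otherwise the same $a$ is selected for $x$ and for $y$, and $f(x_a) = f(y_a)$ by \eqref{eq:close}.
    \item If $a$ is split at $j$, then $x_a \ne y_a$, and hence $\varphi_a(x) \ne \varphi_a(y)$.
    \item Each $a$ is split at no more than one $j$.
      Indeed, if it is split at $j$, then by \eqref{eq:close} both $x_a$ and $y_a$ lie in $V_{j-1}$,
      and hence in $V_i$ for all $i < j$.
  \end{enumerate}
  Sending $j$ to the least $a$ split at $j$ therefore injects
  $\{j \mid \psi_j(x) \ne \psi_j(y)\}$ into $\{a \mid \varphi_a(x) \ne \varphi_a(y)\}$.
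\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  We define recursively, for $d \ge 1$, a family $\Phi_d$ of $6^d$ maps and one further map $h_d$, all $d$-forward.
  Let $\Phi_1$ consist of six copies of the identity.
  Given $\Phi_d$, apply Proposition~\ref{prop:trade} with $n = 6^{d+1} + 1$.
  Call one of the resulting maps $h_d$, and let $\Phi_{d+1}$ consist of the others.

  Fix $x \in X$ and $k \ge 1$, and put $c_d = \cut_{\Phi_d}(x, e_k x)$.
  For $d \ge k$ the proposition gives $c_{d+1} \le c_d$,
  with strict inequality whenever $h_d(x) \ne h_d(e_k x)$.
  Since the $c_d$ are natural numbers,
  \begin{equation}\tag{$**$}\label{eq:eventually}
    h_d(x) = h_d(e_k x) \quad \text{for all but finitely many $d$.}
  \end{equation}

  Now define Borel equivalence relations $F_1 \subseteq F_2 \subseteq \cdots$ by
  \[
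    x \mathrel{F_i} y \iff h_d(x) = h_d(y) \text{ for all } d \ge i.
  \]
  Each $F_i$-class lies in a fiber of $h_i$, so it is finite and contained in an $E$-class.
  By \eqref{eq:eventually}, the equivalence relation $\bigcup_i F_i$ contains every pair $(x, e_k x)$,
  and these pairs generate $E$.
  Hence $E = \bigcup_i F_i$ is hyperfinite.
\end{proof}

\begin{rmk}
  The bounded-to-one hypothesis was used only for Lemma~\ref{lem:color} and to make the $F_i$-classes finite.
  In any case $F_i$ is smooth, as witnessed by $x \mapsto (h_d(x))_{d \ge i}$.
  So every Borel action of $\N^{\oplus\omega}$ which satisfies the conclusion of Lemma~\ref{lem:color}
  has a hypersmooth orbit equivalence relation, even if its fibers are uncountable.
\end{rmk}

\begin{thebibliography}{CJMST23}

\bibitem[BIKLV26]{BIKLV26}
B.~Bursics, A.~Imolay-Kocsis, C.~Lyons, and Z.~Vidny\'anszky,
\emph{Non-hypersmoothness of commuting functions and Borel cohomology},
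arXiv:2612.04544.

\bibitem[CJMST23]{CJMST23}
C.~T. Conley, S.~C. Jackson, A.~S. Marks, B.~M. Seward, and R.~D. Tucker-Drob,
\emph{Borel asymptotic dimension and hyperfinite equivalence relations},
Duke Math. J. \textbf{172} (2023), no.~16, 3175--3226.

\bibitem[DJK94]{DJK94}
R.~Dougherty, S.~Jackson, and A.~S. Kechris,
\emph{The structure of hyperfinite Borel equivalence relations},
Trans. Amer. Math. Soc. \textbf{341} (1994), no.~1, 193--225.

\bibitem[GHZ26a]{GHZ26a}
S.~Gao, X.~Hu, and J.~Zou,
\emph{Borel graphs generated by commuting functions},
arXiv:2608.15422.

\bibitem[GHZ26b]{GHZ26b}
S.~Gao, X.~Hu, and J.~Zou,
\emph{Strong Borel asymptotic dimension and commuting function graphs},
arXiv:2612.49509.

\bibitem[GJ15]{GJ15}
S.~Gao and S.~Jackson,
\emph{Countable abelian group actions and hyperfinite equivalence relations},
Invent. Math. \textbf{201} (2015), 309--383.

\bibitem[GMRS26]{GMRS26}
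J.~Greb\'ik, A.~S. Marks, V.~Rozho\v{n}, and F.~Shinko,
\emph{Borel dimension growth and hyperfiniteness},
arXiv:2608.22565.

\bibitem[KST99]{KST99}
A.~S. Kechris, S.~Solecki, and S.~Todorcevic,
\emph{Borel chromatic numbers},
Adv. Math. \textbf{141} (1999), no.~1, 1--44.

\bibitem[SWY26]{SWY26}
F.~Shinko, F.~Weilacher, and J.~Yu,
\emph{Hyperfiniteness of bounded-to-one actions of commutative monoids},
arXiv:2608.18439.

\bibitem[Wan26]{Wan26}
R.~Wang,
\emph{Finite Borel asymptotic dimension of bounded-to-one commutative monoid actions},
arXiv:2609.17177.

\bibitem[WYZ26]{WYZ26}
J.~Wang, J.~Yu, and J.~Zhu,
\emph{Asymptotic dimension of commutative monoid actions},
arXiv:2609.26954.

\bibitem[Wei84]{Wei84}
B.~Weiss,
\emph{Measurable dynamics},
Conference in Modern Analysis and Probability,
Contemp. Math. \textbf{26}, Amer. Math. Soc., 1984, 395--421.

\end{thebibliography}

\end{document}
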